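\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\calI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\sN}{\mathsf N}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Central Limit Theorem for the Ground State Energy\\ of the SYK Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

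\begin{document}
\maketitle

\begin{abstract}
Let $E_N$ be the ground state energy of the Gaussian four-body Sachdev--Ye--Kitaev (SYK) model with $N$ Majorana fermions, and let $e_*=-\lim E_N/N$. We prove that
\[
N(E_N-\E[E_N])\Longrightarrow\mathcal N(0,12e_*^2),
\]
with convergence of the variance. Thus the extreme eigenvalues of the model have Gaussian, not Tracy--Widom, fluctuations. To leading order they move only through the Euclidean norm of the couplings. The same limit holds for the free energy at all inverse temperatures $\beta\ge N^{8/7}$. We also determine the exact order of the Edwards--Anderson parameter at zero temperature.
\end{abstract}

\section*{Research process}

This paper was written by an AI system. Its starting point is the high-temperature central limit theorem (CLT) of Kamijima, Nakajima, Noda and Sasaya \cite{KNNS}. Their bound on the Hermite coefficients grows with $\beta$ and gives no information about a single eigenvalue. We keep their chaos expansion and replace that bound by two arguments which work at zero temperature. Unlike the results of \cite{KNNS}, the proofs below have not been formalized in Lean.

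\section{Introduction and main results}

\subsection{The SYK model}

The SYK model \cite{SY,Kitaev,MS} describes $N$ Majorana fermions with random all-to-all interactions. Its connection with gravity concerns low temperatures, and in particular the edge of the spectrum.

The position of the edge is now known. Feng, Tian and Wei \cite{FTW} asked whether the normalized extreme eigenvalue converges. After the work \cite{GPSZ} on high temperatures and \cite{BKM} on growing interaction orders, He \cite{He} identified the limit. The fluctuations of the edge have been studied mainly in the physics literature. Garc\'ia-Garc\'ia and Verbaarschot \cite{GV} proposed the Tracy--Widom law. Gur-Ari, Mahajan and Vaezi \cite{GMV} found numerically that a Gaussian law fits better, and argued that there is no spin glass phase at any temperature. Altland et al.\ \cite{Altland} attributed the fluctuations to a collective dilation of the spectrum. On the rigorous side, the commutation index bound of Anschuetz, Chen, Kiani and King \cite{ACKK} and Gaussian concentration give $\Var E_N=O(N^{-1})$, and \cite{KNNS} proves a CLT for the free energy at small fixed $\beta$. Here we determine the limit law of $E_N$ for the standard model $q=4$.

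We use the normalization of \cite{KNNS}. Let $N$ be even, and let $\psi_1,\dots,\psi_N$ be Hermitian matrices of size $2^{N/2}$ with $\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}$. Let $\calI_N$ be the family of four-element subsets of $[N]=\{1,\dots,N\}$. For $I=\{i_1<\dots<i_4\}$ put $\psi_I=-\psi_{i_1}\psi_{i_2}\psi_{i_3}\psi_{i_4}$. With independent standard Gaussian variables $g=(g_I)_{I\in\calI_N}$, define
\[
H=H(g)=\sigma\sum_{I\in\calI_N}g_I\psi_I,\qquad \sigma^2=\frac6{N^3},\qquad Z_N(\beta)=\tr e^{-\beta H},\qquad E_N=\lambda_{\min}(H).
\]
Here $\tr=2^{-N/2}\Tr$. A \emph{state} is a matrix $\rho\ge0$ with $\Tr\rho=1$, and $\av A_\rho=\Tr(\rho A)$.

\subsection{Main results}

The only result on the spectrum of $H$ that we take as input is the following.

\begin{theorem}[{\cite[Theorem~1.3 and Lemma~2.1]{He}}]\label{thm:input}
There is a constant $e_*>0$ such that $\E[E_N]/N\to-e_*$.
\end{theorem}

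The constant is the zero-temperature slope of the Schwinger--Dyson pressure. In our normalization $e_*\approx0.16252$. Put
\[
Q_N=\frac1{|\calI_N|}\sum_{I\in\calI_N}(g_I^2-1).
\]

\begin{theorem}\label{thm:ground}
As $N\to\infty$ through even integers,
\[
N(E_N-\E[E_N])\Longrightarrow\mathcal N(0,12e_*^2),\qquad N^2\Var E_N\to12e_*^2 .
\]
More precisely, $E_N-\E[E_N]+\frac12e_*NQ_N$ has $L^2$ norm $o(N^{-1})$.
\end{theorem}

Since $Q_N$ is even in $g$, the two edges move together: $N(\lmax(H)+\lambda_{\min}(H))\to0$ in $L^2$. The theorem extends to low positive temperatures.

\begin{theorem}\label{thm:free}
For every sequence $\beta_N\ge N^{8/7}$,
\[
\frac N{\beta_N}\bigl(\log Z_N(\beta_N)-\E[\log Z_N(\beta_N)]\bigr)\Longrightarrow\mathcal N(0,12e_*^2).
\]
\end{theorem}

The main step in both proofs is a bound on all states of low energy.

\begin{theorem}\label{thm:EA}
There are constants $C,c>0$ such that, for large $N$ and with probability at least $1-e^{-cN^{1/3}}$, every state $\rho$ satisfies
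\[
\sum_{I\in\calI_N}\av{\psi_I}_\rho^2\le C\Bigl(N+N^{9/8}\bigl(\av H_\rho-E_N\bigr)^{7/8}\Bigr).
\]
\end{theorem}

\begin{remark}
For a ground state the sum is at least $E_N^2/(\sigma^2|g|^2)$, which is of order $N$. Hence the zero-temperature Edwards--Anderson parameter $|\calI_N|^{-1}\sum_I\av{\psi_I}^2$ has exact order $N^{-3}$. The bound of \cite{ACKK}, which holds for all states, is $N^{-2}$.
\end{remark}

\begin{remark}\label{rem:scope}
One of our lemmas also gives a CLT for $\log Z_N(\beta_N)$ when $c\le\beta_N\le N^{1/4-\delta}$; see the end of Section~\ref{sec:main}. We do not treat the temperatures between this range and that of Theorem~\ref{thm:free}, nor interaction orders $q\ge6$.
\end{remark}

\subsection{Outline of the proofs and organization of the paper}

Replacing $g$ by $-g$, we work at the top of the spectrum. Define
\[
F_\beta(g)=\beta^{-1}\log\tr e^{\beta H(g)},\qquad F_\infty(g)=\lmax(H(g)).
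\]
These functions are convex. Where $F_\beta$ is differentiable, $\partial_IF_\beta=\sigma\av{\psi_I}_\beta$. Here $\av\cdot_\beta$ is the state proportional to $e^{\beta H}$, or a top eigenstate if $\beta=\infty$. The entropy of a state is at most $N/2$, so
\begin{equation}\label{eq:entropy}
F_\infty-N/\beta\le F_\beta\le\av H_\beta=\av{g,\nabla F_\beta}\le F_\infty .
\end{equation}

Let $F=F_\beta$ with $\beta\in[N^{8/7},\infty]$, and let $P_kF$ be its $k$-th chaos component. As in \cite{KNNS}, $P_1F=0$ and $P_2F$ is a multiple of $Q_N$, of size $N^{-1}$. Theorem~\ref{thm:EA} gives
\begin{equation}\label{eq:grad}
\sum_{k\ge1}k\|P_kF\|_2^2=\E|\nabla F|^2=O(N^{-2}).
\end{equation}
It then suffices to show that $\|P_kF\|_2=o(N^{-1})$ for each fixed $k\ge3$.

In Section~\ref{sec:states} we show that $\sum_I\av{\psi_I}^2$ can be much larger than $N$ only if some quadratic observables have large second moments. Measuring these observables produces a state of nearly the same energy in which one quadratic observable has a large mean. Such a state would respond strongly to a quadratic perturbation of $H$. Section~\ref{sec:response}, the core of the paper, shows that the response is small. Section~\ref{sec:gradient} combines these facts to prove Theorem~\ref{thm:EA}. In Section~\ref{sec:chaos} we treat the chaoses of fixed order: convexity reduces each coefficient to an estimate of precision $o(N)$ at positive temperature. Section~\ref{sec:main} completes the proofs.

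Throughout, $N$ is large, and $A\lesssim B$ means $A\le CB$ with an absolute constant $C$. We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm.

\section{Two-body density matrices}\label{sec:states}

We give the exterior power $\wedge^k=\wedge^k\R^N$ its standard orthonormal basis $(e_I)$, so that $g\in\wedge^4$. Let $\iota_x$ be the adjoint of $x\wedge\cdot$, and $\iota_j=\iota_{e_j}$. We also regard $b\in\wedge^2$ as an antisymmetric matrix, with $|b|^2=\sum_{i<j}b_{ij}^2$. For $v\in\wedge^4$, let $\tilde v$ be the symmetric operator on $\wedge^2$ given by $\av{b,\tilde vb'}=\av{v,b\wedge b'}$. Then $\Tr\tilde v^2=6|v|^2$. Put
\[
\Psi(v)=\sum_Iv_I\psi_I,\qquad B(b)=\sum_{i<j}b_{ij}\,\ii\psi_i\psi_j .
\]
The anticommutation relations give
\begin{equation}\label{eq:square}
B(b)^2=|b|^2+\Psi(b\wedge b).
\end{equation}
To a state $\rho$ we attach $m\in\wedge^4$ and $\gamma\in\wedge^2$, defined by $\av{m,v}=\av{\Psi(v)}_\rho$ and $\av{\gamma,b}=\av{B(b)}_\rho$. By \eqref{eq:square}, the operator $\Gamma=1+\tilde m$ satisfies $\av{b,\Gamma b}=\av{B(b)^2}_\rho$. Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be its eigenvalues, with orthonormal eigenvectors $b_a$. The normal form of an antisymmetric matrix shows that $\lambda_1\le N/2$ and $\|\gamma\|\le1$.

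\begin{proposition}\label{prop:states}
Let $\sum'$ denote summation over the indices $a$ with $\lambda_a\ge100$.
\begin{enumerate}
\item[(i)] For every state, $\|\sum'\lambda_ab_a^Tb_a\|\le40$. In particular $\sum'\lambda_a\le20N$.
\item[(ii)] For every state, $|m|^2\lesssim N+\sum'\lambda_a^2$, and $|\iota_xm|^2\lesssim N$ for every unit vector $x$.
\item[(iii)] Let $R\subset[N]$ have $r$ elements and let $j\ge1$. If $|I\cap R|=j$ whenever $v_I\ne0$, then
\[
\|\Psi(v)\|\lesssim\sqrt r\,\bigl(|v|+\sqrt N\|\tilde v\|\bigr).
\]
\end{enumerate}
\end{proposition}

The proof uses the square of a cubic operator, as does Christiansen's Hilbert--Schmidt bound \cite{Chr1}. For related bounds on large eigenvalues, see \cite{Chr2}.

\begin{proof}
Let $x$ be a unit vector and $X\in\wedge^3$. Put $\chi=\ii\sum_{i<j<l}X_{ijl}\psi_i\psi_j\psi_l$. Then
\[
\Psi(x\wedge X)=\frac\ii2\Bigl[\sum_ix_i\psi_i,\chi\Bigr],\qquad \chi^2=|X|^2+\sum_j\Psi(\iota_jX\wedge\iota_jX).
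\]
By the Cauchy--Schwarz inequality and $\sum_j|\iota_jX|^2=3|X|^2$,
\begin{equation}\label{eq:bessel}
\av{m,x\wedge X}^2\le\av{\chi^2}_\rho\le\sum_j\av{\iota_jX,\Gamma\iota_jX}=\sum_a\lambda_a|\iota_{b_a}X|^2 .
\end{equation}
Note also that $\sum_a|\iota_{b_a}X|^2=3|X|^2$.

Now let $X=\sum_{a\le l}\xi_a\wedge b_a$ with $\xi_a\in\R^N$, and put $h=\|\sum_{a\le l}b_a^Tb_a\|$. The identity $\av{\xi\wedge b,\xi'\wedge b'}=\av{\xi,\xi'}\av{b,b'}-\av{b\xi',b'\xi}$ gives
\begin{equation}\label{eq:frame}
\Bigl||X|^2-\sum_{a\le l}|\xi_a|^2\Bigr|\le h\sum_{a\le l}|\xi_a|^2,\qquad
\iota_{b_c}X=\xi_c-\sum_{a\le l}b_a^Tb_c\xi_a\quad(c\le l).
\end{equation}

(i) Put $d_l=\|\sum_{a\le l}\lambda_ab_a^Tb_a\|$. For orthonormal $x,x'$ we have $B(x\wedge x')^2=1$, hence $\lambda_a\av{b_a,x\wedge x'}^2\le1$. Thus $d_l\le d_{l-1}+1$. Suppose inductively that $d_{l-1}\le40$, and that $\lambda_l\ge100$. Then $d_l\le41$ and $h\le1/2$. Choose a unit vector $x$ such that $\xi_a=\iota_xb_a$ satisfies $\sum_{a\le l}\lambda_a|\xi_a|^2=d_l$. Then
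\[
\av{m,x\wedge X}=\sum_{a\le l}(\lambda_a-1)|\xi_a|^2\ge d_l/2 .
\]
On the other hand, \eqref{eq:frame} gives
\[
\sum_{c\le l}\lambda_c|\iota_{b_c}X|^2\le2d_l+2h\,d_l\sum_{a\le l}|\xi_a|^2\le\tfrac52d_l,\qquad
\sum_{c>l}\lambda_c|\iota_{b_c}X|^2\le3\lambda_l|X|^2\le\tfrac92d_l .
\]
So \eqref{eq:bessel} yields $d_l\le28$, which closes the induction. The second claim follows by taking the trace.

(ii) Let $l$ be the number of eigenvalues that are at least $100$, so that $h\le1/2$. Write $\iota_xm=w'+w''$, where $w'$ is the orthogonal projection onto $\{\sum_{a\le l}\xi_a\wedge b_a\}$. We have $\iota_{b_a}\iota_xm=(\lambda_a-1)\iota_xb_a$. The first part of \eqref{eq:frame} therefore gives $|w'|^2\le2\sum'\lambda_a^2|b_ax|^2$. Since $\iota_{b_a}w''=0$ for $a\le l$, \eqref{eq:bessel} with $X=w''$ gives $|w''|^4\le300|w''|^2$. Hence
\[
|\iota_xm|^2\le300+2\sum\nolimits'\lambda_a^2|b_ax|^2 .
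\]
This is $O(N)$ by (i) and $\lambda_1\le N/2$. Summing over $x=e_1,\dots,e_N$ gives the bound on $|m|^2$.

(iii) We have $jv=\sum_{i\in R}e_i\wedge\iota_iv$ and $\sum_i|\iota_b\iota_iv|^2=2|\tilde vb|^2$. By \eqref{eq:bessel} and (i), every state satisfies
\[
\av{m,v}^2\le2r\sum_a\lambda_a|\tilde vb_a|^2\lesssim r\bigl(|v|^2+N\|\tilde v\|^2\bigr).\qedhere
\]
\end{proof}

We record some further facts. Every $O\in O(N)$ acts on the exterior algebra, and there is a unitary which conjugates $\Psi(v)$ to $\Psi(Ov)$ and $B(b)$ to $B(Ob)$. (The reflections are implemented in \cite[Section~2]{KNNS}.) In particular $F_\beta$ is $O(N)$-invariant. Let $K_b$ be the derivation of the exterior algebra which extends $x\mapsto bx$. Conjugation by $e^{-\ii B(b)/2}$ implements the rotation $e^{K_b}$. For $v$ in $\wedge^2$ or $\wedge^4$ we have $|K_bv|^2\le4\sum_i|\iota_{be_i}v|^2$. For $v\in\wedge^4$ and unit $x$ we have $|\iota_xv|^2\le N\|\tilde v\|^2$. Hence, for any family $(b'_a)$,
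\begin{equation}\label{eq:K}
\sum_a|K_{b'_a}v|^2\lesssim\Bigl\|\sum_ab_a'^Tb'_a\Bigr\|\,|v|^2,
\end{equation}
and for $v\in\wedge^4$,
\begin{equation}\label{eq:K2}
|K_bv|\lesssim\sqrt N\,|b|\,\|\tilde v\|,\qquad \|\widetilde{K_bv}\|\lesssim\|b\|\,\|\tilde v\|.
\end{equation}
Finally, we use the following three consequences of Proposition~\ref{prop:states} and of standard Gaussian estimates.
\begin{itemize}
\item[(G1)] If $v\in\wedge^4$ is centered Gaussian with covariance at most the identity, then $\E\|\tilde v\|\lesssim N$ by a net argument, and $\|\tilde v\|$ has Gaussian tails. By (iii), $\E\|H(v)\|\lesssim N$.
\item[(G2)] By (ii), $F_\beta$ has Lipschitz constant $O(N^{-1/2})$. As a function of the couplings which meet a fixed set of $r$ sites, $F_\beta$ and $\|H\|$ have Lipschitz constant $O(\sqrt r/N)$.
\item[(G3)] Let $\Xi$ be a standard Gaussian $a\times a'$ matrix with $a\le a'$, and write $\Xi=(\Xi\Xi^T)^{1/2}O$. Then $O$ is uniformly distributed among the matrices with orthonormal rows, and $\E[\Xi\mid O]=c\sqrt{a'}\,O$, where $c\le1$ is bounded below by an absolute constant.
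\end{itemize}

\section{Response to a random quadratic perturbation}\label{sec:response}

In this section $r$ is an integer with $\sqrt N\le r\le N/2$, and
\[
k=N/r,\qquad n=r(N-r).
\]
The letter $\alpha$ runs over the $n$ pairs $(i,j)$ with $i\le r<j$. We write $e_\alpha=e_i\wedge e_j$ and $B_\alpha=B(e_\alpha)$. Let $\Xi$ be a standard Gaussian vector in the span of the $e_\alpha$, independent of $g$.

\begin{proposition}\label{prop:response}
There are constants $c_0\in(0,1]$ and $C$ with the following property. For $N^{-18/25}\le z\le k^{-2/3}$, put
\[
\Delta=Nk^{-5/6}z,\qquad \kappa_0=c_0N^{-1/2}k^{-1/3}z^{13/20}.
\]
Then $\E\lmax\bigl(H+\tfrac14\kappa_0B(\Xi)\bigr)\le\E\lmax(H)+C\Delta$.
\end{proposition}

We represent the Gaussian variables by creation and annihilation operators, as is done in \cite{BKM}, and give each quantum a small energy cost. A large response then forces a coherent condensate of the quanta of $\Xi$. By \eqref{eq:square}, a pair of such quanta interacts with the fermions in the same way as one quantum of $g$. We will find that there are too few quanta of $g$ for this to be possible.

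Let $\mathcal J$ be the family of $I\in\calI_N$ with exactly two elements in $[r]$. Write $g=g'+X$ with $X=(g_I)_{I\in\mathcal J}$, and $H=H'+V$ with $V=H(X)$. By (G1), we have $\|\tilde g'\|\le C_0N$ outside an event of probability $e^{-cN^2}$, whose contribution to the proposition is negligible. We fix such a $g'$ and write $\E'$ for the conditional expectation.

Let $q^1,q^2$ be independent copies of $\Xi$. We work in the Gaussian $L^2$ space of functions of $(X,q^1,q^2)$ with values in $\mathbb C^{2^{N/2}}$. Let $a^0_I,a^1_\alpha,a^2_\alpha$ be the partial derivatives in these variables, and let $\sN_0,\sN_1,\sN_2$ be the corresponding number operators. Thus $X_I=a^0_I+a_I^{0*}$ and $q^j_\alpha=a^j_\alpha+a_\alpha^{j*}$. Put $p^j_\alpha=\ii(a_\alpha^{j*}-a^j_\alpha)$, so that $[q^j_\alpha,p^j_\alpha]=2\ii$, and
\[
U_j=B(q^j),\qquad P_j=B(p^j),\qquad U=U_1+U_2,\qquad \sN=\sN_1+\sN_2 .
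\]
Set
\[
\nu_0=\Delta/N,\qquad \delta=(zk^{2/3})^{1/2}\le1,\qquad \mu=\delta\nu_0=z^{3/2}k^{-1/2},
\]
and define
\[
\cH(\kappa,\nu)=H-\mu\sN_0+\kappa U-\nu(\sN_1+2\sN_2).
\]
Up to sign, this is a harmonic oscillator with a linear matrix potential. It has compact resolvent, and its eigenvectors lie in the domain of every power of the number operators. Let $L(\kappa,\nu)$ be its largest eigenvalue. Let $L_0(\mu')$ be the largest eigenvalue of $H-\mu'\sN_0$, and put $G(\kappa,\nu)=L(\kappa,\nu)-L_0(\mu)$.

We need three lemmas.

\begin{lemma}\label{lem:lsi}
Let $\Phi$ be a unit vector in a vector-valued Gaussian $L^2$ space with number operator $\mathsf M$, and write $\av A=\av{\Phi,A\Phi}$. If $f$ is $\ell$-Lipschitz, then
\begin{gather*}
\av f\le\E f+2\ell\av{\mathsf M}^{1/2},\qquad \av{f^2}\lesssim(\E f)^2+\ell^2(1+\av{\mathsf M}),\\
\av{f^4}^{1/2}\lesssim(\E f)^2+\ell^2(1+\|\mathsf M\Phi\|).
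\end{gather*}
The same bounds hold for functions of the variables $p$ in place of $q$.
\end{lemma}

\begin{proof}
By the logarithmic Sobolev inequality \cite{Gross}, the density $|\Phi|^2$ has relative entropy at most $2\av{\mathsf M}$. The first two bounds follow from the entropy inequality and Gaussian concentration. For the third, apply the second to the vector $f\Phi$, and use $\av{f\Phi,\mathsf Mf\Phi}\le\av{f^4}^{1/2}\|\mathsf M\Phi\|+\ell^2$. The unitary $\ii^{\mathsf M}$ commutes with $\mathsf M$ and conjugates $q$ to $p$.
\end{proof}

\begin{lemma}\label{lem:compare}
For every $\kappa\ge0$,
\[
\E'\lmax(H+\kappa U/4)\le L(\kappa,\nu_0)+C\Delta,\qquad L_0(\mu/2)\le\E'\lmax(H)+C\Delta .
\]
In particular, $L_0(\mu/2)-L_0(\mu)\lesssim\Delta$.
\end{lemma}

\begin{proof}
By (G2), $\lmax(H)$ and $\|V\|$ are $\ell$-Lipschitz in $X$ with $\ell^2\lesssim1/(Nk)$. Since $z^{5/2}\ge N^{-2}k^{1/3}$, we have $\ell^2/\mu\lesssim\Delta$. The first bound of Lemma~\ref{lem:lsi} now gives the second claim. Proposition~\ref{prop:states}(iii) gives
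\[
\E'\|V\|\lesssim\sigma\sqrt r\,(rN+N^{3/2})\lesssim Nk^{-3/2}=\Delta/\delta^2 ,
\]
so in the same way $2V-\mu\sN_0\le C\Delta/\delta^2$.

For the first claim we use an exponential weight in the manner of Combes and Thomas \cite{CT}. Put $T=1/\nu_0$ and $\mathsf M=\mu\sN_0+\nu_0(\sN_1+2\sN_2)$. Consider the matrix-valued function $\Phi(t)=e^{-t\mathsf M}e^{t(H+\kappa U/4)}$, where $e^{-t\mathsf M}$ acts on each entry. We use the norm $(\E'\tr\Phi^*\Phi)^{1/2}$. Commuting $e^{-t\mathsf M}$ past the creation and annihilation operators shows that $\Phi'=A(t)\Phi$, where the Hermitian part of $A(t)$ is
\[
H'+\cosh(\mu t)V+\tfrac\kappa4\bigl(\cosh(\nu_0t)U_1+\cosh(2\nu_0t)U_2\bigr)-\mathsf M .
\]
The largest eigenvalue of this operator is convex and even in the coefficient of each $U_j$. For $t\le T$ we may therefore raise both coefficients to $\kappa$. Testing with vectors independent of $X$ shows that $H'+\kappa U-\nu_0(\sN_1+2\sN_2)\le L(\kappa,\nu_0)$. Hence, with coefficient $2$ in front of $V$, the largest eigenvalue is at most $L(\kappa,\nu_0)+C\Delta/\delta^2$. Since $1\le\cosh(\mu t)\le1+\delta^2$, convexity bounds the Hermitian part of $A(t)$ by $L(\kappa,\nu_0)+C\Delta$. The operator $e^{-T\mathsf M}$ preserves means, so
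\[
\E'\tr e^{T(H+\kappa U/4)}=\E'\tr\Phi(T)\le e^{T(L(\kappa,\nu_0)+C\Delta)}.
\]
We conclude by Jensen's inequality, $\tr e^{TA}\ge2^{-N/2}e^{T\lmax(A)}$, and $N/T=\Delta$. The last claim follows by taking $\kappa=0$.
\end{proof}

\begin{lemma}\label{lem:gain}
If $c_0$ is small enough, then $G(\kappa_0,\nu_0)\le\Delta$.
\end{lemma}

\begin{proof}
Suppose not. The implicit constants below do not depend on $c_0$.

\emph{Step 1: choice of parameters.} Completing the square in each $a^j_\alpha$ gives $G(\kappa,\nu)\le2\kappa^2n/\nu$. Write $\kappa=s(\nu/\nu_0)^{1/30}$. Then $G(\kappa,\nu)/s^4$ attains its maximum over $s\ge\kappa_0$ and $\nu\ge\nu_0$. Fix a maximizer, abbreviate $G=G(\kappa,\nu)$ and $\cH=\cH(\kappa,\nu)$, and put
\[
\vartheta=G/\Delta\ge(s/\kappa_0)^4\ge1,\qquad x=G/(\kappa\sqrt n).
\]
We have
\[
(\nu/\nu_0)^{14/15}\le\frac{2s^2n}{G\nu_0}\le\frac{2\kappa_0^2n}{\Delta\nu_0}\lesssim z^{-7/10}.
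\]
It follows that
\begin{equation}\label{eq:par}
\kappa^2\lesssim s^2z^{-1/20},\qquad x^2\gtrsim\vartheta^{3/2}Nz^{3/4}\ge\vartheta^{3/2}N^{0.46},\qquad \nu\le2G/x^2 .
\end{equation}

Let $\Phi$ be a normalized top eigenvector of $\cH$, with expectation $\av\cdot$. Put $\mathsf K=L(\kappa,\nu)-\cH\ge0$ and $W=\nu\av{\sN_1+2\sN_2}$. From $H-\mu\sN_0\le L_0(\mu)$ we get $G\le\kappa\av U-W$. Now use $\Phi$ as a trial vector at nearby parameters, and compare with maximality. Increasing $\kappa$ at fixed $\nu$ gives $\kappa\av U\le4G$. Increasing $\nu$ at fixed $s$ gives $\kappa\av U\le30W$. Thus
\begin{equation}\label{eq:first}
\kappa\av U\le4G,\qquad W\ge G/30 .
\end{equation}

\emph{Step 2: the number of quanta.} We have the identity
\[
\cH+\tfrac\mu4\sN_0+\tfrac\nu2(\sN_1+2\sN_2)=\tfrac12\cH(2\kappa,\nu)+\tfrac12\bigl(H-\tfrac\mu2\sN_0\bigr).
\]
Maximality gives $G(2\kappa,\nu)\le16G$. With Lemma~\ref{lem:compare} we obtain $\mu\sN_0+\nu\sN\lesssim\mathsf K+G$ as quadratic forms. Apply this to $\Phi$ and to $\sN\Phi$. Since
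\[
\av{\sN\mathsf K\sN}=\tfrac12\av{[\sN,[\sN,\cH]]}=\tfrac12\kappa\av U\le2G,
\]
the second choice gives $\av{\sN^3}\lesssim(G/\nu)(1+\av{\sN^2})$. Also $G/\nu\ge1$ by \eqref{eq:par}. Hence
\begin{equation}\label{eq:quanta}
\av{\sN_0}\lesssim G/\mu\le\vartheta N^2,\qquad \|\sN\Phi\|\lesssim G/\nu\le\vartheta N .
\end{equation}

\emph{Step 3: an upper bound on pair annihilation.} Commuting annihilation operators with $\cH$ gives the pull-through formulas (see, e.g., \cite{BFS})
\begin{equation}\label{eq:pull}
(\mathsf K+\mu)a^0_I\Phi=\sigma\psi_I\Phi,\qquad(\mathsf K+j\nu)a^j_\alpha\Phi=\kappa B_\alpha\Phi\quad(j=1,2).
\end{equation}
Put $d_\alpha=a^1_\alpha-a^2_\alpha$ and $D=\sum_\alpha d_\alpha B_\alpha$. The reason for using two copies of $\Xi$ is that $[\cH,d_\alpha]=\nu(a^1_\alpha-2a^2_\alpha)$ contains no fermions. Together with $\mu\le\nu$ and \eqref{eq:quanta}, this gives
\[
\sum_{\alpha,\alpha'}\|(\mathsf K+\mu)d_\alpha d_{\alpha'}\Phi\|^2\lesssim\nu^2\|\sN\Phi\|^2\lesssim G^2 .
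\]
By \eqref{eq:square},
\[
D^2=\sum_\alpha d_\alpha^2+\sum_{\alpha,\alpha'}\Psi(e_\alpha\wedge e_{\alpha'})d_\alpha d_{\alpha'}.
\]
The first sum has expectation $O(\vartheta n)$ by \eqref{eq:quanta}. In the second, each nonzero $\Psi(e_\alpha\wedge e_{\alpha'})$ equals $\pm\psi_I$ with $I\in\mathcal J$, and each $I$ occurs four times. By \eqref{eq:pull},
\[
\sigma\av{\psi_I\Phi,d_\alpha d_{\alpha'}\Phi}=\av{a^0_I\Phi,(\mathsf K+\mu)d_\alpha d_{\alpha'}\Phi}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:quanta} therefore give
\begin{equation}\label{eq:upper}
|\av{D^2}|\lesssim\vartheta n+\sigma^{-1}G\,(G/\mu)^{1/2}.
\end{equation}

\emph{Step 4: a lower bound on pair annihilation.} By \eqref{eq:pull}, we have $\av{U_j}\ge0$ and
\[
\kappa\av D=\kappa^2\nu\sum_\alpha\av{B_\alpha\Phi,(\mathsf K+\nu)^{-1}(\mathsf K+2\nu)^{-1}B_\alpha\Phi}\ge\nu\max\bigl(\tfrac12\av{\sN_1},\av{\sN_2}\bigr)\ge W/4 .
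\]
Thus $\av D\gtrsim x\sqrt n$ by \eqref{eq:first}. Moreover,
\[
4\operatorname{Re}\av{D^2}=\av{(D+D^*)^2}-\av{(P_1-P_2)^2}.
\]
We claim that $\av{P_j^2}=o(x^2n)$. Granting this, we obtain
\begin{equation}\label{eq:lower}
\operatorname{Re}\av{D^2}\gtrsim x^2n .
\end{equation}

To prove the claim we use a Bogoliubov-type inequality (compare \cite{PS}). Fix $j$ and write $P=P_j$, $p=p^j$. Since $\mathsf K\sN_j\Phi=-\ii\kappa P\Phi$,
\[
\kappa^2\av{P^2}^2\le\av{\sN_j\mathsf K\sN_j}\av{P\mathsf KP}\le G\,\av{[P,[P,\cH]]}.
\]
Since $G^2/\kappa^2=x^2n$, it suffices to show that
\begin{equation}\label{eq:dc}
\av{[P,[P,\cH]]}=o(Gx^2n).
\end{equation}
Lemma~\ref{lem:lsi}, (G1) and \eqref{eq:quanta} give
\[
\av{\|p\|^4}\lesssim(\vartheta N)^2,\qquad\av{|p|^4}\lesssim(\vartheta n)^2,\qquad\av{|q^{1}|^2+|q^2|^2}\lesssim\vartheta n,\qquad\av{\|\tilde g\|^2}\lesssim\vartheta N^2 .
\]
We treat the three kinds of terms in $\cH$ which do not commute with $P$.

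For $H$, the variables $p$ and $g$ commute. Proposition~\ref{prop:states}(iii), \eqref{eq:K} and \eqref{eq:K2} give
\[
\|[P,[P,H]]\|=4\sigma\|\Psi(K_p^2g)\|\lesssim N^{-1/2}\|p\|\,|p|\,\|\tilde g\| .
\]
The expectation is $O(\vartheta^{3/2}N\sqrt n)=O(\vartheta^{3/2}n\sqrt k)$. By \eqref{eq:par}, its ratio to $Gx^2n$ is at most a constant times
\[
k^{4/3}N^{-2}z^{-7/4}\le N^{2/3-0.74}.
\]

For $\kappa U_i$, we have
\[
[P,[P,U_i]]=\sum_\alpha q^i_\alpha[P,[P,B_\alpha]]-2\ii\,\delta_{ij}\sum_\alpha B_\alpha[P,B_\alpha].
\]
Here $\|[P,B_\alpha]\|\lesssim\|p\|$ and $\|[P,[P,B_\alpha]]\|\lesssim\|p\|^2$. By Cauchy--Schwarz, the contribution is $O(\kappa\vartheta^{3/2}nN)$. Its ratio to $Gx^2n$ is $O(\vartheta^{3/2}\sqrt k/x^3)=o(1)$.

For $\nu\sN_j$, we have
\[
[P,[P,\sN_j]]=-\ii[P,U_j]=-\ii\sum_\alpha q^j_\alpha[P,B_\alpha]-2n .
\]
The contribution is $O(\nu\vartheta n\sqrt N)$. By \eqref{eq:par}, its ratio to $Gx^2n$ is $O(\vartheta\sqrt N/x^4)=o(1)$. This proves \eqref{eq:dc}, and hence \eqref{eq:lower}.

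\emph{Step 5: conclusion.} Since $\vartheta=o(x^2)$, the bounds \eqref{eq:upper} and \eqref{eq:lower} give $G^2/\kappa^2\lesssim G^{3/2}/(\sigma\sqrt\mu)$. Thus $\sigma^2\mu G\lesssim\kappa^4\lesssim s^4z^{-1/10}$. But $G/s^4\ge\Delta/\kappa_0^4$, and
\[
\sigma^2\mu\Delta/\kappa_0^4=6c_0^{-4}z^{-1/10}.
\]
Hence $c_0^{-4}\lesssim1$, which is false for small $c_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:response}]
By Jensen's inequality in $q^2$ and Lemmas~\ref{lem:compare} and~\ref{lem:gain},
\[
\E'\lmax\bigl(H+\tfrac14\kappa_0B(\Xi)\bigr)\le L(\kappa_0,\nu_0)+C\Delta\le L_0(\mu)+C'\Delta\le\E'\lmax(H)+C''\Delta .
\]
Now average over $g'$.
\end{proof}

\section{Control of states of low energy}\label{sec:gradient}

In this section we prove Theorem~\ref{thm:EA}. For a state $\rho$, put
\[
\cE(\rho)=\lmax(H)-\av H_\rho,\qquad y(\rho)=\frac{|m(\rho)|}{\sqrt N},\qquad w(\rho)=1+\sqrt N\Bigl(\frac{\cE(\rho)}N\Bigr)^{7/16}.
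\]
After the change $g\to-g$, the theorem states that $y\lesssim w$. We use two lemmas. The first bounds the means of quadratic observables, and the second converts second moments into means.

\begin{lemma}\label{lem:condensate}
With probability at least $1-e^{-cN^{1/3}}$, we have $\|\tilde g\|\lesssim N$, and every state satisfies
\[
|\gamma|^2\lesssim\sqrt N\,\bigl(w+y^{7/10}\bigr).
\]
\end{lemma}

\begin{proof}
Let $r,k,z,\Delta,\kappa_0$ be as in Proposition~\ref{prop:response}. Let $\mathcal O_r$ be the set of all $b=\sum_{j\le r}x_j\wedge x_j'$ with $x_1,\dots,x_r,x_1',\dots,x_r'$ orthonormal. By $O(N)$-invariance, $\E\lmax(H+tB(b))$ does not depend on $b\in\mathcal O_r$. By (G3), Jensen's inequality and Proposition~\ref{prop:response}, it is at most $\E\lmax(H)+C\Delta$ for $t=c_1k^{-1/3}z^{13/20}$, where $c_1>0$ is an absolute constant.

For $l\ge1$, the function
\[
g\mapsto\sup\bigl\{\av{H(g)+tB(b)}_\rho:\ y(\rho)\le l\bigr\}
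\]
has Lipschitz constant $O(l/N)$. Its mean is also at most $\E\lmax(H)+C\Delta$. Apply Gaussian concentration on an $N^{-5}$-net of $\mathcal O_r$ with $e^{CrN\log N}$ points, for all values of $r$, $z$ and $l\lesssim\sqrt N$ which are powers of two. By (G1) and (G2) we may also assume that $\|\tilde g\|\lesssim N$ and $\lmax(H)\ge\E\lmax(H)-N^{-1/3}$. With the stated probability, all states then satisfy
\begin{equation}\label{eq:net}
t\sup_{b\in\mathcal O_r}\av{\gamma,b}\lesssim\cE+\Delta+(1+y)\sqrt{(\log N)/k}.
\end{equation}

Let $1\ge s_1\ge\dots\ge s_{N/2}\ge0$ be the coefficients of $\gamma$ in normal form. The supremum in \eqref{eq:net} is at least $rs_r$. Put $u=\cE/N$, which is $O(1)$, and take $z$ to be the least power of two above
\[
uk^{5/6}+N^{-18/25}+(1+y)N^{-5/6}\sqrt{\log N}.
\]
If $z\le k^{-2/3}$, then the right side of \eqref{eq:net} is $O(\Delta)$, and we get $rs_r^2\lesssim Nz^{7/10}$. If $z>k^{-2/3}$, this bound follows from $rs_r^2\le N/k$. Summing over the powers of two in $[\sqrt N,N/2]$, we obtain
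\begin{align*}
|\gamma|^2&\le2\sqrt N+\sum_rrs_r^2\\
&\lesssim\sqrt N+N\sum_r\min\bigl(k^{-1},u^{7/10}k^{7/12}\bigr)+N^{0.496}\log N+(1+y)^{7/10}N^{5/12}\log^2N .
\end{align*}
The sum in the second line is $O(u^{42/95})=O(u^{7/16})$.
\end{proof}

\begin{lemma}\label{lem:measure}
There is an absolute constant $\lambda_*\ge100$ with the following property. Suppose that $\|\tilde g\|\lesssim N$. Let $\rho$ be a state, let $\lambda\ge\lambda_*$, and put $\Theta=\sum_{\lambda_a\ge\lambda}\lambda_a$. Then there is a random state $\rho'$ such that
\[
\E|\gamma(\rho')|^2\gtrsim\Theta,\qquad\E\,\cE(\rho')\le\cE(\rho)+Cy(\rho)\sqrt{N\Theta}/\lambda^2 .
\]
Here the expectation is over $\rho'$ only.
\end{lemma}

\begin{proof}
Let $n\ge1$ be the number of eigenvalues $\lambda_a\ge\lambda$, and put $\theta^2=n/\Theta\le1/\lambda$. We perform a von Neumann measurement. Take $n$ oscillators in their ground state, with $[q_a,p_a]=2\ii$, so that the $q_a$ are standard Gaussian, as are the $p_a$. Put $p=\sum_{a\le n}p_ab_a$. Apply the unitary $\mathcal U=e^{-\ii\theta B(p)/2}$, measure $q=(q_a)$, and let $\rho'$ be the conditional state of the fermions. With $O_s=e^{-s\theta K_p}$ and $\bar b_a=\int_0^1O_sb_a\,ds$,
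\[
\mathcal U^*B(b_a)\,\mathcal U=B(O_1b_a),\qquad\mathcal U^*q_a\,\mathcal U=q_a+\theta B(\bar b_a).
\]

By \eqref{eq:K} and Proposition~\ref{prop:states}(i), every unit $b\in\wedge^2$ satisfies
\[
\E|(O_s^{\pm1}-1)b|^2\le\theta^2\,\E|K_pb|^2\lesssim\lambda^{-2}\qquad(0\le s\le1).
\]
Using $\Gamma\le\lambda+\sum_{c\le n}\lambda_cb_c\otimes b_c$ and Bessel's inequality, we get
\[
\E\sum_{a\le n}|\Gamma^{1/2}(O_s-1)b_a|^2\lesssim(\lambda n+\Theta)/\lambda^2 .
\]
This is at most $\Theta/100$ if $\lambda_*$ is large. In the oscillator ground state, the product of $q_a$ and a real function of $p$ has purely imaginary expectation. Therefore
\[
\E\sum_{a\le n}q_a\av{\gamma(\rho'),b_a}=\theta\,\E\sum_{a\le n}\av{\bar b_a,\Gamma O_1b_a}\ge\frac{\theta\Theta}2,\qquad\E|q|^2\le2n+4\theta^2\Theta=6n .
\]
The Cauchy--Schwarz inequality gives $\E|\gamma(\rho')|^2\ge\Theta/24$.

The mean of $\rho'$ is the average of $\mathcal U\rho\,\mathcal U^*$ over the Gaussian variable $p$. Its energy is $\sigma\E\av{m,\cosh(\theta K_p)g}$. Since $K_p$ is antisymmetric, the change in energy is at most $\sigma\theta^2\,\E[\,|K_pm|\,|K_pg|\,]$. Finally, \eqref{eq:K} and \eqref{eq:K2} give $\E|K_pm|^2\lesssim Ny^2/\lambda$ and $\E|K_pg|^2\lesssim nN^3\le\Theta N^3/\lambda$.
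\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EA}]
Work on the event of Lemma~\ref{lem:condensate}, and let $Y=\max(1,\sup_\rho y/w)<\infty$. Every state then satisfies $|\gamma|^2\lesssim\sqrt N\,Y^{7/10}w$.

Fix a state $\rho$. For $\lambda\ge\lambda_*$, put $\theta_\lambda=N^{-1}\sum_{\lambda_a\ge\lambda}\lambda_a$, which is at most $20$. Apply the preceding bound to the state $\rho'$ of Lemma~\ref{lem:measure}. Since $w$ is a concave function of $\cE$,
\[
\theta_\lambda\lesssim Y^{7/10}\Bigl(wN^{-1/2}+\bigl(y\sqrt{\theta_\lambda}/\lambda^2\bigr)^{7/16}\Bigr).
\]
Hence, for each $\lambda$,
\[
\text{either}\quad\theta_\lambda\lesssim Y^{7/10}wN^{-1/2}\qquad\text{or}\qquad\theta_\lambda\lesssim\min\Bigl(1,\bigl(Y^{8/5}y/\lambda^2\bigr)^{14/25}\Bigr).
\]
By Proposition~\ref{prop:states}(i) and (ii), $y^2\lesssim1+\sum\lambda\theta_\lambda$, where the sum is over $\lambda=2^j\lambda_*$, $j\ge0$. If $\theta_\lambda\ne0$, then $\lambda\le N\theta_\lambda$. So the values of $\lambda$ in the first alternative contribute $O(Y^{7/5}w^2)$. Since $28/25>1$, those in the second contribute $O(Y^{4/5}y^{1/2})$. It follows that
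\[
y\lesssim Y^{7/10}w+Y^{8/15}\lesssim Y^{7/10}w .
\]
Taking the supremum over $\rho$ gives $Y\lesssim Y^{7/10}$, so $Y\lesssim1$.
\end{proof}

Let $\beta\in[N^{8/7},\infty]$. By \eqref{eq:entropy}, the state $\av\cdot_\beta$ has $\cE\le N^{-1/7}$, hence $w\le2$. Thus $|\nabla F_\beta|^2\lesssim\sigma^2N$ on the event of the theorem. On the complement we use (G2). This proves \eqref{eq:grad}.

\section{Convexity control of the chaoses of fixed order}\label{sec:chaos}

In this section $F=F_\beta$ with $\beta\in[N^{8/7},\infty]$. Constants may depend on $k$ and on an arbitrarily small $\delta>0$.

\begin{proposition}\label{prop:chaos}
For every fixed $k\ge3$, we have $\|P_kF\|_2=o(N^{-1})$, uniformly in $\beta$.
\end{proposition}

We first express $P_kF$ in terms of graphs. Let $T_k(v_1,\dots,v_k)$ be the expectation of $F$ times the Wick product of $\av{g,v_1},\dots,\av{g,v_k}$. Then
\[
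k!\,\|P_kF\|_2^2=\sum_{I_1,\dots,I_k}T_k(e_{I_1},\dots,e_{I_k})^2 .
\]
Substituting a wedge product of four vectors for each $v_i$, we obtain an $O(N)$-invariant multilinear form in $4k$ vectors. By the first fundamental theorem of invariant theory \cite{Weyl}, it is a linear combination of complete contractions. These are indexed by the perfect matchings $\pi$ of the $4k$ slots. We view $\pi$ as a $4$-regular multigraph on $k$ vertices. Its coefficient $c_\pi$ is the value of the form when distinct basis vectors are assigned to the $2k$ edges. In particular, $c_\pi=0$ if $\pi$ has a loop. Counting assignments shows that $\|P_kF\|_2$ is comparable to $N^k\max_\pi|c_\pi|$. By \eqref{eq:grad}, $c_\pi=O(N^{-k-1})$, and we must show that
\begin{equation}\label{eq:goal}
c_\pi=o(N^{-k-1}).
\end{equation}

Call a component of $\pi$ a \emph{melon} if it consists of two vertices joined by four edges. Suppose that $\pi$ has no loop and no melon. Assign to the edges disjoint blocks of $n=\lfloor N/2k\rfloor$ sites. For a vertex $v$, let $X^v$ be the part of $g$ with one index in each of the four blocks at $v$. The $X^v$ are independent standard Gaussian tensors. Let $\mathcal P$ be their contraction along the edges of $\pi$. Then
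\begin{equation}\label{eq:FP}
\E[F\mathcal P]=c_\pi n^{2k}.
\end{equation}

We need three lemmas. The first is the usual minimal cut estimate for random tensor networks; compare \cite{Hayden}.

\begin{lemma}\label{lem:network}
Let $S,S'$ be disjoint sets of vertices joined by four edge-disjoint paths. Differentiate $n^{2-k}\mathcal P$ once in each $X^v$ with $v\in S\cup S'$. Regard the result as a matrix $Z$, with rows indexed by the variables of $S$ and columns by those of $S'$. Then $\E\Tr(ZZ^T)^p\le C_pn^4$ for every integer $p\ge1$.
\end{lemma}

\begin{proof}
The trace involves $2p$ copies of the network. Wick's formula assigns a perfect matching $\tau_v$ of these copies to each vertex outside $S\cup S'$. The trace itself assigns a fixed matching $\tau$ to the vertices of $S$ and a fixed matching $\tau'$ to those of $S'$. The union of $\tau$ and $\tau'$ is a single cycle.

An edge $vv'$ contributes $n^{p-d(\tau_v,\tau_{v'})}$, where $p-d$ is the number of cycles in the union of the two matchings. The function $d$ is a metric, being half the Cayley distance between the two involutions. Along each of the four paths, the distances add up to at least $d(\tau,\tau')=p-1$. Thus each term is at most $n^{2p(2-k)+2kp-4(p-1)}=n^4$.
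\end{proof}

\begin{lemma}\label{lem:third}
For every $g$ and every $\beta'\in(0,\infty)$, we have $|\nabla^3F_{\beta'}(g)|\lesssim\beta'^2N^{-3/2+\delta}$.
\end{lemma}

\begin{proof}
For $A\subset[N]$, let $\psi_{(A)}$ be the ordered product of the $\psi_i$ with $i\in A$. The matrices $\psi_i\otimes\psi_i$ are commuting Hermitian involutions. Hence $\prod_i(1+\ii t\,\psi_i\otimes\psi_i)$ has norm $(1+t^2)^{N/2}$. The real part of its expectation in $\rho\otimes\rho$ is $\sum_{|A|\text{ even}}t^{|A|}|\av{\psi_{(A)}}_\rho|^2$. Taking $t=N^{-1/2}$, we recover the commutation index bound of \cite{ACKK}:
\[
\sum_{|A|=j}|\av{\psi_{(A)}}_\rho|^2\le2N^{j/2}\qquad(j\text{ even}).
\]

Put $S=\sum_I\psi_I\otimes\overline{\psi_I}$. A given set of size $j$ is the symmetric difference of $O_p(N^{2p-j/2})$ tuples $(I_1,\dots,I_p)$. So every state $\rho$ satisfies
\[
\Tr[(\rho\otimes\bar\rho)S^p]=\sum_{I_1,\dots,I_p}|\av{\psi_{I_1}\cdots\psi_{I_p}}_\rho|^2\le C_pN^{2p}.
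\]
Let $S_>=S\,\mathbf 1\{|S|>N^{2+\delta}\}$, where $|S|$ here is the absolute value of the operator. Markov's inequality gives $\Tr[(\rho\otimes\bar\rho)|S_>|^p]\lesssim N^{-600}$ for $2\le p\le6$. By the Araki--Lieb--Thirring inequality \cite{Araki}, the Schatten norms satisfy
\begin{equation}\label{eq:tail}
\|S_>(A\otimes\bar A)\|_p\lesssim N^{-100}\|A\|_p^2
\end{equation}
for every matrix $A$ and $2\le p\le6$. Factoring $A$ and using H\"older's inequality extends this to $1\le p<2$.

Now let $\rho\propto e^{\beta'H}$ and $\varrho=\rho\otimes\bar\rho$. Let $j\le3$ and $t_1+\dots+t_j=1$ with $t_i\ge0$. Then
\begin{equation}\label{eq:word}
\sum_{I_1,\dots,I_j}\bigl|\Tr(\psi_{I_j}\rho^{t_j}\cdots\psi_{I_1}\rho^{t_1})\bigr|^2=\Tr(S\varrho^{t_j}\cdots S\varrho^{t_1}).
\end{equation}
By cyclicity we may assume that $t_1\ge1/3$. Put $Y_0=1$, $Y_l=S\varrho^{t_l}Y_{l-1}$ and $p_l=1/(t_1+\dots+t_l)$, with $p_0=\infty$. The matrix $\varrho^{t_l}Y_{l-1}$ is a sum of at most $N^8$ terms $A\otimes\bar A$ with $\|A\|_{p_l}\le1$. By \eqref{eq:tail},
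\[
\|Y_l\|_{p_l}\le N^{2+\delta}\|Y_{l-1}\|_{p_{l-1}}+O(1).
\]
Hence \eqref{eq:word} is $O(N^{j(2+\delta)})$. By the Duhamel formula \cite[Section~3]{KNNS}, $\nabla^3F_{\beta'}$ is $\beta'^2\sigma^3$ times a bounded combination of averages of products of these correlation functions, with total order three. The lemma follows after renaming $\delta$.
\end{proof}

The third lemma concerns two vertices $v,v'$ joined by exactly three edges. Then $X=X^v$ and $X'=X^{v'}$ are $n\times n^3$ matrices, with columns indexed by the common edges. For an $n\times n$ matrix $R$, we write $g+RX'$ for the coupling vector in which $X$ is replaced by $X+RX'$.

\begin{lemma}\label{lem:triple}
We have $\E\sup_{\|R\|\le1}\av{\nabla_XF,RX'}=o(N)$.
\end{lemma}

\begin{proof}
Fix a large $\beta'$ and a small $\varepsilon$, both independent of $N$, and put $f=F_{\beta'}$. For any direction $v_0$, convexity and \eqref{eq:entropy} give
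\begin{equation}\label{eq:convex}
\av{\nabla F(g),v_0}\le\varepsilon^{-1}\bigl(f(g+\varepsilon v_0)-f(g)+N/\beta'\bigr).
\end{equation}
By (G2) and concentration on a net with $e^{CN^2\log N}$ points,
\[
\E\sup_Rf(g+\varepsilon RX')\le\sup_R\E f(g+\varepsilon RX')+O(\sqrt{N\log N}).
\]
The function $R\mapsto\E f(g+\varepsilon RX')$ is convex. It is invariant under $R\mapsto OR$ for $O\in O(n)$, since we may rotate the block of sites which indexes the rows of $X$. By (G3), its supremum is at most $\E f(g_{C\varepsilon})$. Here $g_s=g+s\,\Xi X'/\sqrt n$, and $\Xi$ is an independent standard Gaussian $n\times n$ matrix.

Let $s\le1$ and $\rho\propto e^{\beta'H(g_s)}$. Changing the entry $(i,j)$ of $R$ changes $H$ in the direction $Y_{ij}=\ii\psi_i\chi_j$. Here $\chi_j$ is the Hermitian cubic operator whose coefficients are, up to signs, $\sigma$ times the $j$-th row of $X'$. By Proposition~\ref{prop:states}(iii) with $r=1$ and (G1), $\|\chi_j\|$ has bounded moments. Integration by parts in $\Xi$ gives
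\begin{equation}\label{eq:ds}
\frac d{ds}\E f(g_s)\le s\beta'\sum_j\E\int_0^1\varphi_j(t)\,dt,\qquad\varphi_j(t)=\frac1n\sum_i\Tr(\rho^{1-t}Y_{ij}\rho^tY_{ij}).
\end{equation}
Let $D=\rho^{1/2}$, $\mathcal T(A)=N^{-1}\sum_{i\le N}\psi_iA\psi_i$ and $\zeta=|\mathcal T(D)|\le1$. Then
\[
\varphi_j(0)\le\|\chi_j\|^2,\qquad\varphi_j(1/2)\le\frac Nn\Tr\bigl(\mathcal T(D)\,\chi_jD\chi_j\bigr)\lesssim\|\chi_j\|^2\zeta .
\]

We show that $\zeta$ is small. The map $\mathcal T$ is self-adjoint and $|D|=1$. Moreover, $t\mapsto\Tr(\rho^{1-t}\psi_I\rho^t\psi_I)$ is smallest at $t=1/2$, and its integral over $[0,1]$ is $\partial_I^2f/(\beta'\sigma^2)+m_I^2$. Using $|m|^2\lesssim N^2$, we get
\[
\zeta^4\le\Tr\bigl(D\,\mathcal T^4(D)\bigr)\lesssim\frac1N+\frac1{N^4}\sum_I\Tr(D\psi_ID\psi_I)\lesssim\frac1N+\frac{\Tr\nabla^2f(g_s)}{\beta'N}.
\]
Given $\Xi$, we have $g_s=\mathsf Ag$ for a linear map with $\|\mathsf A^{\pm1}\|\le1+\|\Xi\|/\sqrt n$. Integration by parts in $g$, \eqref{eq:entropy} and (G1) give
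\[
\E_g\Tr\bigl(\mathsf A^T\nabla^2f(g_s)\mathsf A\bigr)=\E_g\av{\nabla f(g_s),g_s}\lesssim\|\mathsf A\|N .
\]
Since $\nabla^2f\ge0$, it follows that $\E\Tr\nabla^2f(g_s)\lesssim N$. Thus $\E\zeta^4\lesssim1/\beta'$ for $N\ge\beta'$.

The function $\varphi_j$ is log-convex and symmetric about $1/2$. Hence $\int_0^1\varphi_j\lesssim\|\chi_j\|^2(\tau+\zeta^{2\tau})$ for $0<\tau\le1/4$. With $\tau=(\log\beta')^{-1/2}$, the right side of \eqref{eq:ds} is $O(s\beta'N(\log\beta')^{-1/2})$. By \eqref{eq:convex},
\[
\limsup_{N\to\infty}\frac1N\,\E\sup_{\|R\|\le1}\av{\nabla_XF,RX'}\lesssim\frac{\varepsilon\beta'}{\sqrt{\log\beta'}}+\frac1{\varepsilon\beta'}.
\]
Take $\varepsilon=(\log\beta')^{1/4}/\beta'$ and let $\beta'\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chaos}]
We prove \eqref{eq:goal} for each $\pi$ without loops.

\emph{Case 1: $\pi$ has a melon.} Assign distinct basis vectors to the edges of the other $k-2$ vertices, and let $\mathcal W$ be the corresponding Wick product. Integration by parts gives
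\[
\sum_IT_k(e_I,e_I,\dots)=\E\bigl[\bigl(\av{g,\nabla F}-(k-2)F\bigr)\mathcal W\bigr].
\]
By \eqref{eq:entropy}, $\av{g,\nabla F}-F$ is bounded, and it is $O(N)$-invariant. Also $\Var F\lesssim1$. So both functions have graph coefficients of size $O(N^{2-k})$ at order $k-2\ge1$, and the right side is $O(N^{2-k})$.

On the left side, the sets $I$ which avoid the sites already used all contribute the same value $\pm c_\pi$, and there are of order $N^4$ of them. The other $O(N^3)$ sets contribute $O(N^{-k-1})$ each. Hence $c_\pi=O(N^{-k-2})$.

\medskip
From now on $\pi$ has no melon. For a set of vertices $S$, let $\partial S$ be the number of edges leaving it; this number is even. Let $S$ be a minimal nonempty set with $\partial S\le2$. Then $|S|\ge2$.

Any two vertices of $S$ are joined by four edge-disjoint paths. Otherwise, by Menger's theorem, a cut with at most two edges would split $S$ into nonempty parts $S_1,S_2$. We would then have $\partial S_1+\partial S_2\le2+4<8$, contradicting minimality.

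Choose distinct $v,v'\in S$, and put $X=X^v$, $X'=X^{v'}$. Write $n^{2-k}\mathcal P=\av{X,ZX'}$, where $Z$ is independent of $(X,X')$. By \eqref{eq:FP} and integration by parts, it suffices to show that
\begin{equation}\label{eq:goal2}
\E\av{\nabla_XF,ZX'}=o(N).
\end{equation}

\emph{Case 2: $|S|=2$.} The vertices $v,v'$ are joined by exactly three edges. So $Z=R\otimes1$ for an $n\times n$ matrix $R$, and Lemma~\ref{lem:network} gives $\E\Tr(RR^T)^2\lesssim n$. Given $A>0$, split the singular values of $R$ at $A$. This gives $R=R_1+R_2$ with $\|R_1\|\le A$ and $\E|R_2|^2\lesssim n/A^2$. The contribution of $R_1$ to \eqref{eq:goal2} is $o(N)$ by Lemma~\ref{lem:triple}. Since $\E|R_2X'|^2=n^3\E|R_2|^2$, the contribution of $R_2$ is $O(N/A)$ by \eqref{eq:grad}. Let $A\to\infty$.

\emph{Case 3: $|S|\ge3$.} Let $v''$ be a third vertex of $S$. Write $Z=\sum_cX^{v''}_cZ_c$, where the $Z_c$ are independent of $X,X',X^{v''}$. Apply Lemma~\ref{lem:network} to the pair $\{v\},\{v'\}$ with large $p$, and to the pair $\{v''\},\{v,v'\}$ with $p=1,2$. We obtain
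\begin{equation}\label{eq:Z}
\E\|Z\|^2\lesssim N^\delta,\qquad\E\sum_c|Z_c|^2\lesssim N^4,\qquad\E\sum_{c,c'}\av{Z_c,Z_{c'}}^2\lesssim N^4 .
\end{equation}
Put $f=F_{\beta'}$ with $\beta'=N^{1/5}$. For $s\le1$, let $g_s$ be $g$ with $X$ replaced by $X+sZX'$. Below, all derivatives of $f$ are evaluated at $g_s$. Integration by parts in $X'$ gives
\[
\frac d{ds}\E f(g_s)=\E\av{\nabla_X\nabla_{X'}f,Z}+s\,\E\Tr(Z^T\nabla_X^2f\,Z).
\]
By convexity and integration by parts in $X$, the last expectation is at most
\[
\E\bigl[\|Z\|^2\Tr\nabla_X^2f\bigr]=\E\bigl[\|Z\|^2\av{X,\nabla_Xf}\bigr]\le\E\bigl[\|Z\|^2\|H(X)\|\bigr]\lesssim N^{1+\delta}.
\]
In the first term we integrate by parts in $X^{v''}$. This pairs $\nabla^3f$ with the tensor $(Z_c)_c$ and with $s\sum_c(Z_cX')\otimes Z_c$. By \eqref{eq:Z}, both tensors have expected squared norm $O(N^4)$. By Lemma~\ref{lem:third}, the first term is therefore $O(\beta'^2N^{1/2+\delta})$. Now \eqref{eq:convex} with $\varepsilon=N^{-1/10}$ gives
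\[
\E\av{\nabla_XF,ZX'}\lesssim N^\delta\Bigl(\beta'^2\sqrt N+\varepsilon N+\frac N{\varepsilon\beta'}\Bigr)\lesssim N^{9/10+\delta}.
\]
The same bound holds for $-Z$. This proves \eqref{eq:goal2}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

Theorem~\ref{thm:EA} was proved in Section~\ref{sec:gradient}. We prove the other two theorems together.

\begin{proof}[Proof of Theorems~\ref{thm:ground} and~\ref{thm:free}]
Let $F=F_{\beta_N}$ with $\beta_N\in[N^{8/7},\infty]$. We compute the first two chaoses as in \cite[Section~2]{KNNS}. Invariance under sign changes of the sites gives $P_1F=0$, and $\E[Fg_Ig_J]=0$ for $I\ne J$. Invariance under permutations shows that $\E[F(g_I^2-1)]$ does not depend on $I$. By integration by parts, the sum of these numbers is $\E\av{g,\nabla F}$. Hence
\begin{equation}\label{eq:P2}
P_2F=\tfrac12\,\E[\av H_{\beta_N}]\,Q_N .
\end{equation}
By \eqref{eq:entropy} and Theorem~\ref{thm:input}, $\E[\av H_{\beta_N}]/N\to e_*$. By \eqref{eq:grad}, for every $K$,
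\[
\|F-\E F-P_2F\|_2^2\le\sum_{k=3}^K\|P_kF\|_2^2+\frac C{KN^2}.
\]
Apply Proposition~\ref{prop:chaos}, and then let $K\to\infty$. Since $\Var Q_N=2/|\calI_N|\sim48N^{-4}$, we obtain
\[
\bigl\|F-\E F-\tfrac12e_*NQ_N\bigr\|_2=o(N^{-1}).
\]
The classical CLT gives $N^2Q_N\Rightarrow\mathcal N(0,48)$. Thus $N(F-\E F)\Rightarrow\mathcal N(0,12e_*^2)$, and the variance converges. Finally,
\[
E_N(g)=-F_\infty(-g),\qquad\beta^{-1}\log Z_N(\beta)=F_\beta(-g),
\]
and $Q_N$ is even in $g$.
\end{proof}

We end by justifying Remark~\ref{rem:scope}. Let $c\le\beta_N\le N^{1/4-\delta}$ and $F=F_{\beta_N}$. Formula \eqref{eq:P2} still holds. Moreover, $\E[\av H_{\beta_N}]\ge\E F_c\ge c'N$, because the limiting quenched pressure is positive \cite[Theorem~1.1]{He}. By Lemma~\ref{lem:third},
\[
\sum_{k\ge3}\|P_kF\|_2^2\le\E|\nabla^3F|^2=o(N^{-2}).
\]
Hence $\log Z_N(\beta_N)$, centered and divided by its standard deviation, converges in distribution to $\mathcal N(0,1)$.

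\end{document}
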